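\documentclass[twocolumn,nofootinbib]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{Sharp Limits on the Comisso--Asenjo Mechanism in Pure Lovelock Gravity\\ of Arbitrary Order and Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we solve the optimization problem of the Comisso--Asenjo magnetic reconnection (MR) mechanism for singly rotating pure Lovelock black holes (BHs), for every Lovelock order $N$ and every dimension $D\geq 2N+2$. We prove that Keplerian plasma with magnetization $\sigma_0$ and orientation angle $\xi$ extracts energy, for some spin and reconnection radius, if and only if $y=\cos\xi\,[\sigma_0/(1+\sigma_0)]^{1/2}$ exceeds a critical speed $v_c$. The least upper bound of the efficiency is then $1/2+y/(2v_c)$. Here $v_c^2=(4N+1-D)/(4N)$ for $D\leq4N+1$ and $v_c^2=(D-4N-1)/(D-2N-1)$ for $D\geq4N+1$. The plasma pressure is retained, and $\sigma_0$ need not be large. The growth of the efficiency with dimension, previously seen numerically for $N=2$ and $6\leq D\leq9$, therefore holds at all orders, ends in a divergence at $D=4N+1$, and reverses beyond it. For $D\leq4N$ the bounds also cover plunging plasma and give the maximal power in closed form. We also obtain the minimal spin and the optimum at each fixed spin, and show that further rotation parameters cannot raise the limit for circular flow in a rotation plane when $D\leq4N+1$.
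\end{abstract}
\maketitle

\section{Introduction}
\label{Sec:intro}

Among the higher-curvature extensions of general relativity, Lovelock theory~\cite{Lovelock} is singled out by its second-order field equations. Keeping only the term of order $N$ in the action gives pure Lovelock gravity, with Einstein gravity at $N=1$ and pure Gauss--Bonnet (GB) gravity at $N=2$. The potential of a static black hole (BH) in this theory falls off as $r^{-\alpha}$, where
\begin{equation}
\alpha=\frac{D-2N-1}{N}\,.
\label{alpha}
\end{equation}
Rotating BHs are modeled by inserting this potential into the Myers--Perry geometry~\cite{MP,DG,DS}. The resulting metric is exact for $N=1$ and is an effective description for $N\geq2$. It supports stable circular orbits in $2N+2\leq D\leq4N$~\cite{DS}.

The rotational energy of a BH can be tapped by particle decay~\cite{Penrose}, by a force-free magnetosphere~\cite{BZ}, or by magnetic reconnection (MR) in the ergoregion~\cite{KA,CA}. For particle decay, Bardeen, Press and Teukolsky~\cite{BPT} and Wald~\cite{Wald} bounded the energy of a fragment in terms of the parent energy and $g_{tt}$, and concluded that the breakup speed must exceed $1/2$ around a Kerr BH. Decay efficiencies were later computed for Myers--Perry BHs~\cite{NM} and for the six-dimensional pure GB BH~\cite{AADAS}.

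Comisso and Asenjo~\cite{CA} showed that relativistic MR supplies the required speed. By evaluating their outflow energies at the horizon of an extremal Kerr BH, they found the threshold magnetization $\sigma_0=1/3$ and the limiting efficiency $3/2$. Their model has been extended to plunging plasma~\cite{CHLS,SYC}. More recently, Wan et al.~\cite{Wan1,Wan2} coupled it to magnetohydrodynamic inflows in the Kerr geometry, and obtained a covariant extraction criterion and an analytic horizon efficiency for cold outflows.

The higher-dimensional results known to us are numerical. Eshtursunov, Shaymatov and Yuan~\cite{ESY} found efficiencies above $250\%$ for the five-dimensional Myers--Perry BH with one rotation, and lower values with two equal rotations. The work closest to ours is that of Zhou, Eshtursunov, Shaymatov and Yuan~\cite{ZESY}. For $N=2$ and selected spins and plasma parameters, they found that the efficiency increases from $D=6$ to $D=9$. These studies leave open what the true maxima are, which magnetization is required, and whether the trend persists for other $N$ and $D$.

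In this work, we answer these questions analytically. The main result consists of Eqs.~(\ref{vc}), (\ref{threshold}) and (\ref{main}), which give the exact extraction threshold and the least upper bound of the efficiency for every $N$, $D$, magnetization and field orientation. We start from the kinematic decomposition of Refs.~\cite{BPT,Wald}, whose covariant form for MR is used in Refs.~\cite{Wan1,Wan2}. Near-horizon circular orbits of general extremal BHs were studied in Ref.~\cite{Zaslavskii}. A near-horizon value, however, need not be a maximum, particularly because the plasma pressure lowers the outflow energies away from the horizon. Our contribution is a set of global inequalities that control all spins and radii with the pressure included. They also apply in $D>4N+1$, where there is no extremal horizon.

The plan of the paper is the following. Section~\ref{Sec:metric} describes the spacetime and bounds the energy of its circular orbits. Section~\ref{Sec:MR} derives the condition for energy extraction. Section~\ref{Sec:eff} determines the maximal efficiency and power, and then treats fixed spin, several rotations and the fate of the outflows. Section~\ref{Sec:con} discusses the results and their scope. We set $G=c=1$.

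\section{Rotating pure Lovelock spacetime and its circular orbits}
\label{Sec:metric}

With one rotation parameter $a>0$ and mass parameter $\mu$, the line element used in Refs.~\cite{DS,ZESY} takes the form
\begin{align}
ds^2={}&-dt^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2+(r^2+a^2)\sin^2\theta\,d\phi^2\nonumber\\
&+\frac{hr^2}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2+r^2\cos^2\theta\,d\Omega_{D-4}^2\,,
\label{metric}
\end{align}
where $h=2\mu/r^{\alpha}$, $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2+a^2-hr^2$. Everything below holds for any real $\alpha>0$. We use the dimensionless variables
\begin{gather}
b=\frac ar\,,\qquad z=h-1\,,\qquad k=\sqrt{\frac{\alpha h}{2}}\,,\nonumber\\
\delta=\frac{\Delta}{r^2}=b^2-z\,,\quad m=k^2-z=1-\Big(1-\frac\alpha2\Big)h\,.
\label{vars}
\end{gather}
The lapse $\ell$ of the zero angular momentum observer (ZAMO) obeys $\ell^2=\Delta\Sigma/[(r^2+a^2)^2-\Delta a^2\sin^2\theta]$. Since $\Delta<r^2+a^2$, the denominator is at least $(r^2+a^2)\Sigma$. Outside the horizon, at any latitude, we therefore have
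\begin{equation}
g_{tt}\leq z\,,\qquad \ell^2\leq\min(\delta,1)\,.
\label{lapse}
\end{equation}

The equatorial static limit is $r_{st}=(2\mu)^{1/\alpha}$. The horizon $r_H$ is the largest root of $a^2=2\mu r^{2-\alpha}-r^2$, and three cases arise. For $\alpha<2$, that is $D\leq4N$, the right-hand side has a single maximum at a radius $r_e$, where $m=0$. Hence $r_H\geq r_e$ and $a\leq a_{\max}$, with
\begin{equation}
r_e=\Big(1-\frac\alpha2\Big)^{1/\alpha}r_{st}\,,\qquad
a_{\max}=r_e\sqrt{\frac{\alpha}{2-\alpha}}\,.
\end{equation}
For $\alpha=2$, that is $D=4N+1$, a horizon exists when $a<a_{\max}=r_{st}$. For $\alpha>2$ it exists for every $a$. The upper end of the window $D\leq4N+1$ of Ref.~\cite{ZESY} thus marks the loss of a maximal spin, while the horizon persists. In all three cases $m>0$ for $r>r_H$.

An equatorial circular geodesic with angular velocity $\Omega$ satisfies $\partial_rg_{tt}+2\Omega\,\partial_rg_{t\phi}+\Omega^2\partial_rg_{\phi\phi}=0$, which reads $(r\Omega)^2=k^2(1-a\Omega)^2$. The corotating solution has velocity
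\begin{gather}
u=\frac{(1+bk)\,\partial_t+(k/r)\,\partial_\phi}{\sqrt Q}\,,\nonumber\\
Q=2bk-k^2-z=\delta-(k-b)^2\,,
\label{orbit}
\end{gather}
and it is timelike when $Q>0$. Its energy $E=-u_t$ and angular momentum $L=u_\phi$ satisfy
\begin{gather}
E=\frac{bk-z}{\sqrt Q}=\frac{Q+m}{2\sqrt Q}>0\,,\qquad E^2+z=\frac{k^2\delta}{Q}\,,
\label{E}\\
\frac{\sqrt Q\,L}{r}=b(bk-z)+k-b=bm+(b-k)(bk-1)\,.
\label{L}
\end{gather}
Counterrotating orbits follow from $b\to-b$ and $\phi\to-\phi$. They have $Q<0$ in the ergoregion $z>0$, so none exists there.

We now bound $E$ from below for $\alpha<2$. In this case $0<m<1$ outside the horizon. Put $\nu=2/\alpha>1$, $\lambda=(\nu+1)/2>1$ and $\chi=a/a_{\max}$. Then
\begin{equation}
k^2=\frac{1-m}{\nu-1}\,,\quad z=\frac{1-\nu m}{\nu-1}\,,\quad
\frac bk=\chi\,(1-m)^{(\nu-1)/2}.
\label{param}
\end{equation}
At fixed $r$, both $\delta$ and $Q$ are largest for $\chi=1$ and corotation. Substituting Eq.~(\ref{param}) gives
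\begin{gather}
\delta\leq f_\nu(m)\,,\qquad Q\leq f_\lambda(m)\,,\nonumber\\
f_s(m)=\frac{(1-m)^s-1+sm}{s-1}\,,
\label{f}
\end{gather}
with equality in that case. For $s>1$, the function $f_s$ and its first derivative vanish at $m=0$, and its second derivative is $s(1-m)^{s-2}<s/(1-m)$. Integrating twice and using $\sum_{i\geq3}1/[i(i-1)]=1/2$, we get
\begin{equation}
0<f_s(m)<s\sum_{i\geq2}\frac{m^i}{i(i-1)}<\frac s2\,m^2(1+m)\,.
\label{fbound}
\end{equation}
Equations~(\ref{E}), (\ref{f}) and (\ref{fbound}) now yield
\begin{equation}
E^2>\frac{m^2}{4Q}+\frac m2>\frac{1-m}{2\lambda}+\frac m2>\frac1{2\lambda}\,.
\end{equation}
Hence every equatorial circular orbit outside the horizon, stable or not, has
\begin{equation}
E>E_0\equiv\frac{1}{\sqrt{\nu+1}}=\sqrt{\frac{D-2N-1}{D-1}}\,.
\label{E0}
\end{equation}
Plasma that plunges freely from such an orbit conserves $E$ and obeys the same bound. For $\alpha=1$ this is the familiar Kerr value $1/\sqrt3$~\cite{BPT}.

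\section{The Comisso--Asenjo mechanism and the threshold for energy extraction}
\label{Sec:MR}

In the Comisso--Asenjo model, a plasma with bulk velocity $u$ expels two outflows with velocities
\begin{gather}
U_\pm=\gamma\,(u\pm v_{out}\,n)\,,\nonumber\\
\gamma=\sqrt{1+\sigma_0}\,,\qquad v_{out}=\sqrt{\frac{\sigma_0}{1+\sigma_0}}\,,
\end{gather}
where $n$ is a unit vector orthogonal to $u$. Their energy at infinity per unit enthalpy is $\ell\,[\hat\gamma(1+\beta^\phi\hat v^\phi)-p/(w\hat\gamma)]$, see Eq.~(25) of Ref.~\cite{CA}. Here hats denote ZAMO quantities, $\beta^\phi$ is the shift, and the ratio of pressure to enthalpy density is $p/w=1/4$. The first term equals $-U_t$, and $\hat\gamma=\ell\,U^t$.

Outside the ergoregion $\beta^\phi\leq1$, so $\hat\gamma^2(1+\beta^\phi\hat v^\phi)\geq1/(1+|\hat v|)>1/4$ and both energies are positive. We may therefore assume $g_{tt}>0$ from now on.

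Following Wald~\cite{Wald}, we decompose the Killing vector in the rest frame of the plasma,
\begin{equation}
\partial_t=E\,u-S\,e\,,\qquad S=\sqrt{E^2+g_{tt}}\,,
\end{equation}
with $e$ a unit vector orthogonal to $u$. We define the orientation angle by $\cos\xi=n\cdot e$, with $0\leq\xi\leq\pi/2$. For circular flow $e$ is the forward azimuthal direction, so $\xi$ is the angle used in Refs.~\cite{CA,ZESY}. The outflow energies become
\begin{gather}
\epsilon^\infty_\pm=\gamma\,(E\pm yS)-q_\pm\,,\nonumber\\
y=v_{out}\cos\xi\,,\qquad q_\pm=\frac{1}{4U^t_\pm}>0\,.
\label{eps}
\end{gather}
For circular flow this is Eq.~(34) of Ref.~\cite{CA}, with no further approximation. Energy is extracted when $\epsilon_-^\infty<0<\epsilon_+^\infty$.

We need three estimates of the pressure term:
\begin{equation}
q_\pm\leq\frac\ell4\,,\qquad q_\pm<\frac{\gamma}{2u^t}\,,\qquad
q_\pm<\frac{E}{2\gamma}\ \ \text{if }L\geq0\,.
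\label{q}
\end{equation}
The first is the statement $\hat\gamma\geq1$. For the second, the vectors $u\pm n$ are null and future directed, so $|n^t|<u^t$ and $U^t_\pm\geq\gamma(1-v_{out})u^t>u^t/(2\gamma)$. For the third, let $\hat v_u$ and $\hat\gamma_u$ be the speed and Lorentz factor of the bulk flow relative to the ZAMO. Composition of boosts gives $\hat\gamma\geq\gamma\hat\gamma_u(1-\hat v_u)>\gamma/(2\hat\gamma_u)$. The claim follows because $\ell\hat\gamma_u=E-\omega L\leq E$, where $\omega=-g_{t\phi}/g_{\phi\phi}>0$.

By an \emph{admissible flow} we mean an equatorial Keplerian flow, as in Refs.~\cite{CA,ZESY}. For $D\leq4N$ we also admit any flow with $E\geq E_0$, at any latitude and in any direction. By Eq.~(\ref{E0}), this larger class contains the Keplerian and the plunging flows. Define the critical speed $v_c\geq0$ by
\begin{equation}
v_c^2=\begin{cases}
\dfrac{2-\alpha}{4}=\dfrac{4N+1-D}{4N}\,, & D\leq4N+1\,,\\[3mm]
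\dfrac{\alpha-2}{\alpha}=\dfrac{D-4N-1}{D-2N-1}\,, & D\geq4N+1\,.
\end{cases}
\label{vc}
\end{equation}
The central step is to prove that every admissible flow in the ergoregion satisfies
\begin{equation}
q_\pm<\gamma\,(E-v_cS)\,.
\label{key}
\end{equation}

Consider first $\alpha<2$, where $v_c^2=(\nu-1)/(2\nu)$. Set $S_0=E_0/v_c$. Then $S_0^2=E_0^2+1/(\nu-1)$, and Eq.~(\ref{param}) gives $E_0^2+z=S_0^2-\nu m/(\nu-1)$. Consequently
\begin{align}
v_c\Big(S_0-\sqrt{E_0^2+z}\Big)&\geq\frac{v_c\,\nu m}{2(\nu-1)S_0}=\frac{\sqrt{\nu+1}}{4}\,m\nonumber\\
&>\frac{\sqrt\delta}{4}\geq q_\pm\,.
\label{gap}
\end{align}
The second line uses $\delta<\nu m^2$, which follows from Eqs.~(\ref{f}) and (\ref{fbound}), and then Eqs.~(\ref{lapse}) and (\ref{q}). The function $E-v_c\sqrt{E^2+g_{tt}}$ increases with $E$ and decreases with $g_{tt}$. Since $E\geq E_0$ and $g_{tt}\leq z$, it is at least the left-hand side of Eq.~(\ref{gap}). As $\gamma\geq1$, Eq.~(\ref{key}) follows.

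Consider next $\alpha\geq2$, where $(1-v_c^2)k^2=h$. Equation~(\ref{E}) and $\delta\geq Q$ give
\begin{equation}
E^2-v_c^2S^2=(1-v_c^2)S^2-z=\frac{h\delta}{Q}-z\geq1\,.
\label{hyper}
\end{equation}
Equations~(\ref{orbit}) and (\ref{E}) also give $E<u^t$. Hence
\begin{equation}
E-v_cS\geq\frac1{E+v_cS}>\frac1{2E}>\frac1{2u^t}\,,
\end{equation}
and the second estimate in Eq.~(\ref{q}) completes the proof of Eq.~(\ref{key}).

Inserting Eq.~(\ref{key}) into Eq.~(\ref{eps}), we obtain
\begin{equation}
\epsilon^\infty_\pm>\gamma S\,(v_c\pm y)\,.
\label{lower}
\end{equation}
Thus $\epsilon^\infty_+$ and $\epsilon^\infty_++\epsilon^\infty_-$ are always positive, and $\epsilon^\infty_-$ is positive whenever $y\leq v_c$.

Keplerian flows saturate Eq.~(\ref{lower}) in a limit. For $\alpha<2$, take $a=a_{\max}$ and $r\to r_e$. Then $m\to0$ and $Q=f_\lambda(m)=\lambda m^2/2+O(m^3)$, so $E\to E_0$, $S\to S_0$ and $q_\pm\to0$. This gives
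\begin{equation}
\epsilon^\infty_\pm\to\gamma S_0\,(v_c\pm y)\,.
\label{limit1}
\end{equation}
For $\alpha>2$, choose at each radius the spin for which $b=k$, namely $a=\sqrt{\alpha\mu}\,r^{1-\alpha/2}$. Then $\delta=Q=m>0$, so the orbit is timelike and lies outside the horizon, with $E=\sqrt m$ and $S=k$. For $\alpha=2$ we have $b/k=\chi$, and the same values are reached as $\chi\to1$ at fixed $r$. In both cases we now let $r\to0$. Then $S\to\infty$ and $E/S\to v_c$, while $q_\pm\leq1/4$. Hence
\begin{equation}
\frac{\epsilon^\infty_\pm}{\gamma S}\to v_c\pm y\,.
\label{limit2}
\end{equation}

We conclude that an admissible flow extracts energy, for some spin and location, \emph{if and only if} $y>v_c$. Equivalently,
\begin{equation}
\cos\xi>v_c\quad\text{and}\quad\sigma_0>\frac{v_c^2}{\cos^2\xi-v_c^2}\,.
\label{threshold}
\end{equation}
The threshold is lowest at $\xi=0$, where it equals
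\begin{equation}
\sigma_c=\begin{cases}
(4N+1-D)/(D-1)\,, & D\leq4N+1\,,\\
(D-4N-1)/(2N)\,, & D\geq4N+1\,.
\end{cases}
\label{sigmac}
\end{equation}

\section{The maximal efficiency and power of the MR mechanism}
\label{Sec:eff}

The efficiency is defined as~\cite{CA}
\begin{equation}
\eta=\frac{\epsilon^\infty_+}{\epsilon^\infty_++\epsilon^\infty_-}
=\frac12+\frac12\,\frac{\epsilon^\infty_+-\epsilon^\infty_-}{\epsilon^\infty_++\epsilon^\infty_-}\,.
\end{equation}
Let $y>v_c$. Multiplying the two inequalities in Eq.~(\ref{lower}) by the positive numbers $y\mp v_c$ and adding them, we find
\begin{equation}
(y-v_c)\,\epsilon^\infty_++(y+v_c)\,\epsilon^\infty_->0\,.
\label{combine}
\end{equation}
This says that $v_c(2\eta-1)<y$. The limits (\ref{limit1}) and (\ref{limit2}) show that the bound is approached, and that $\eta\to\infty$ when $v_c=0$. For any $\sigma_0$ and $\xi$ satisfying Eq.~(\ref{threshold}), the least upper bound over all spins, locations and admissible flows is therefore
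\begin{equation}
\sup\eta=\frac12+\frac{\cos\xi}{2v_c}\sqrt{\frac{\sigma_0}{1+\sigma_0}}\,.
\label{main}
\end{equation}
Optimizing over the plasma parameters as well, we obtain
\begin{equation}
\eta_{\max}=\begin{cases}
\dfrac12+\sqrt{\dfrac{N}{4N+1-D}}\,, & D\leq4N\,,\\[3mm]
\infty\,, & D=4N+1\,,\\[1mm]
\dfrac12+\dfrac12\sqrt{\dfrac{D-2N-1}{D-4N-1}}\,, & D\geq4N+2\,.
\end{cases}
\label{etamax}
\end{equation}
At fixed $N$, this increases strictly up to $D=4N+1$ and then decreases strictly toward $1$. At $D=3N+1$, Eqs.~(\ref{sigmac}) and (\ref{etamax}) give $1/3$ and $3/2$, so the Kerr horizon values of Ref.~\cite{CA} are global bounds.

\begin{table}[t]
\caption{\label{tab}Limits for pure GB gravity, $N=2$. The column $\eta_{100}$ is Eq.~(\ref{main}) at $\sigma_0=100$ and $\xi=\pi/20$. The last column lists the approximate values quoted in Ref.~\cite{ZESY} for these parameters. The minimal spin is given by Eq.~(\ref{amin}).}
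\begin{ruledtabular}
\begin{tabular}{ccccccc}
$D$ & $v_c^2$ & $\sigma_c$ & $a_{\min}/r_{st}$ & $\eta_{\max}$ & $\eta_{100}$ & Ref.~\cite{ZESY}\\
\hline
6 & $3/8$ & $3/5$ & $1/4$ & 1.316 & 1.302 & 1.35\\
7 & $1/4$ & $1/3$ & $\sqrt2/4$ & 1.500 & 1.483 & 1.5\\
8 & $1/8$ & $1/7$ & $\sqrt3/4$ & 1.914 & 1.890 & 1.8\\
9 & $0$ & $0$ & $1/2$ & $\infty$ & $\infty$ & highest\\
10 & $1/5$ & $1/4$ & $\sqrt5/4$ & 1.618 & 1.599 & --\\
11 & $1/3$ & $1/2$ & $\sqrt6/4$ & 1.366 & 1.351 & --
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} compares these results with Ref.~\cite{ZESY}. The exceptional behavior found there in $D=9$ reflects the vanishing of $v_c$. In $D=8$, the same plasma can come arbitrarily close to $189\%$. In $D=6$, the quoted value of nearly $135\%$ is an overestimate, since the supremum for those parameters is $130.2\%$.

We turn to the power, which Ref.~\cite{ZESY} estimates as $P_{ext}=-\epsilon^\infty_-w_0A_{in}U_{in}$. Here $w_0$ is the upstream enthalpy density, $U_{in}$ is the inflow speed, and $A_{in}=r_{st}^2-r_H^2$. Let $\alpha<2$ and $y>v_c$. The quantity $yS-E$ decreases with $E$ and increases with $g_{tt}$, so
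\begin{align}
-\epsilon^\infty_-&\leq\gamma(yS_0-E_0)-\gamma y\Big(S_0-\sqrt{E_0^2+z}\Big)+q_-\nonumber\\
&<\gamma(yS_0-E_0)\,,
\end{align}
where the last step is Eq.~(\ref{gap}). The limit (\ref{limit1}) saturates this bound and also maximizes $A_{in}$. For $D\leq4N$ and fixed $\mu$ we thus have
\begin{align}
\sup P_{ext}={}&w_0U_{in}\,(r_{st}^2-r_e^2)\sqrt{\frac{D-2N-1}{D-1}}\nonumber\\
&\times\left[\frac{\cos\xi}{v_c}\sqrt{\sigma_0}-\sqrt{1+\sigma_0}\right].
\label{power}
\end{align}
For $D\geq4N+1$, Eq.~(\ref{limit2}) shows that $-\epsilon^\infty_-$ has no upper bound once $y>v_c$.

So far the spin has been free. We now fix a nonextremal spin and optimize a Keplerian flow. In the ergoregion such a flow has $L>0$. For $b\leq k$ this follows from the first form of Eq.~(\ref{L}). The case $b>k$ occurs only for $\alpha>2$, where $k>1$, and is covered by the second form. The third estimate in Eq.~(\ref{q}) then gives
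\begin{equation}
q_\pm<\frac{\gamma E}{2}(1-v_{out}^2)<\gamma E\,(1-y)\,.
\end{equation}
This is Eq.~(\ref{key}) with $v_c$ replaced by $yv_*$, where $v_*=E/S<1$. Repeating the steps (\ref{lower}) and (\ref{combine}) for $y>0$, we find at each radius
\begin{equation}
\sup_{\sigma_0,\,\xi}\eta=\frac12+\frac1{2v_*}\,,\qquad v_*=\frac{bk-z}{k\sqrt\delta}\,.
\label{local}
\end{equation}
The supremum is approached for $\xi=0$ and $\sigma_0\to\infty$. It remains to minimize $v_*$ over $r$.

Let a prime denote $r\,d/dr$, so that $b'=-b$, $k'=-\alpha k/2$, $z'=-2k^2$ and $m'=\alpha(1-m)$. Then $Q'=(2+\alpha)(m-Q)/2$, which is positive at any zero of $Q$. Moreover, $Q<0$ at the horizon, where $k^2-b^2=m>0$, and $Q\to1$ at infinity. Timelike orbits therefore fill a single range $r>r_{ph}$, with $r_{ph}>r_H$. At the static limit $Q=k(2b-k)$ and $k^2=\alpha/2$. Keplerian extraction is thus possible, for suitable $\sigma_0$ and $\xi$, exactly when
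\begin{equation}
a>a_{\min}=r_{st}\sqrt{\frac{D-2N-1}{8N}}\,.
\label{amin}
\end{equation}
For the Kerr BH this is the known value $M/\sqrt2$~\cite{CA}.

For $a>a_{\min}$, the function $v_*^2=1-zQ/(k^2\delta)$ equals $1$ at $r_{ph}$ and at $r_{st}$, and is smaller in between. Differentiating, and using $2k^2-\alpha z=\alpha$, we get
\begin{equation}
\frac{v_*'}{v_*}=\frac{F}{2\delta\,(bk-z)}\,,\qquad F=\alpha\delta-2mb(k-b)\,,
\end{equation}
and
\begin{equation}
F'=(k-b)\big[2\alpha k+(2\alpha+4)mb\big]-(2-\alpha)mbk\,.
\end{equation}
At a zero of $F$ we have $k>b$, so $F'>0$ there if $\alpha\geq2$. If $\alpha<2$, we note that $(2-\alpha)bk<(2-\alpha)k^2=\alpha(1-m)<\alpha$. Using $\delta=m-(k^2-b^2)$ in $F=0$ then gives
\begin{equation}
(2-\alpha)mbk<\alpha m=(k-b)\big[\alpha(k+b)+2mb\big]\,,
\end{equation}
and again $F'>0$. Hence the optimal radius is unique. Since $F=(\alpha+2m)b^2-2mkb-\alpha z$ is quadratic in $b$, this radius is related to the spin by
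\begin{equation}
a=r\,\frac{mk+\sqrt{m^2k^2+\alpha z(\alpha+2m)}}{\alpha+2m}\,.
\label{optimal}
\end{equation}
The right-hand side depends only on $r$. Equations~(\ref{local}) and (\ref{optimal}) therefore give the maximal efficiency $\eta_{\max}(a)$ at each spin in parametric form.

In $D=4N+1$ the parameter can be eliminated. With $d=\Delta/r_{st}^2$ we have $v_*=[d+\chi(1-\chi)]/\sqrt d$, whose minimum lies at $d=\chi(1-\chi)$. Thus
\begin{equation}
\eta_{\max}(a)=\frac12+\frac{1}{4\sqrt{\chi(1-\chi)}}\,,\qquad\frac12<\chi<1\,,
\label{critical}
\end{equation}
at the radius $r^2=(1-\chi)(1+2\chi)\,r_{st}^2$. This fixes the rate of the divergence in Eq.~(\ref{etamax}). It applies both to the pure GB BH in $D=9$ and to the Myers--Perry BH in $D=5$. At $\chi=0.99$ it gives $3.01$, in line with the large efficiencies of Ref.~\cite{ESY}.

The growth with dimension also holds away from extremality. For $\alpha\leq2$, label the radius by $\zeta=z/k^2\in(0,1)$ and put $j=b/k<1$. Equations~(\ref{param}) and (\ref{local}) become
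\begin{equation}
v_*=\frac{j-\zeta}{\sqrt{j^2-\zeta}}\,,\qquad
j=\chi\left(1+\frac{1-\zeta}{\nu-1}\right)^{-(\nu-1)/2},
\end{equation}
with $j=\chi$ at $\nu=1$. The condition $Q>0$ reads $2j>1+\zeta$, and it implies $\delta>0$. For $x>0$, the function $(1+x/s)^s$ increases with $s>0$. Raising $\alpha$ at fixed $\chi$ and $\zeta$ therefore raises $j$, which keeps the orbit timelike and outside the horizon. It also lowers $v_*$, because
\begin{equation}
\frac{\partial v_*}{\partial j}=-\frac{\zeta(1-j)}{(j^2-\zeta)^{3/2}}<0\,.
\end{equation}
Hence, for every $N$ and every fixed $a/a_{\max}<1$, once extraction is possible the maximal efficiency increases strictly with $D$ up to $D=4N+1$.

Next we allow further nonzero rotation parameters $a_2,\dots,a_n$, and consider a Keplerian flow in the rotation plane of $a_1=a$. The horizon equation of the effective metric is then $\prod_i(r^2+a_i^2)=2\mu r^{2n-\alpha}$~\cite{ZESY}, and we assume it has a positive root. On this plane, the Myers--Perry form reduces to Eq.~(\ref{metric}) at $\theta=\pi/2$ with
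\begin{equation}
h=\frac{2\mu}{r^\alpha}\prod_{i\geq2}\frac{r^2}{r^2+a_i^2}\,,\qquad
-\frac{h'}{h}=\alpha-\sum_{i\geq2}\frac{2a_i^2}{r^2+a_i^2}\,.
\label{multi}
\end{equation}
Let $\tilde\alpha<\alpha$ be the value of $-h'/h$ at a reconnection radius $r_0$ in the ergoregion. The geodesic condition there is $(r_0\Omega)^2=\tilde\alpha h(1-a\Omega)^2/2$. It has a timelike solution only if $\tilde\alpha>0$, because $\Omega=0$ is spacelike.

Compare this geometry with the singly rotating one defined by $\tilde h(r)=h(r_0)(r_0/r)^{\tilde\alpha}$ and the same $a$. By Eq.~(\ref{multi}), $\ln h$ is concave in $\ln r$, so $\tilde h\geq h$. It follows that $\tilde\Delta(r_H)\leq0<\tilde\Delta(r_0)$. The set where $\tilde\Delta\leq0$ is an interval, so the comparison geometry is a BH with $r_0$ outside its outer horizon. The two geometries have the same $\epsilon^\infty_\pm$ at $r_0$, since they share $a$, $h$ and $h'$ there. All our upper bounds therefore apply with $\alpha$ replaced by $\tilde\alpha$.

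For $\alpha\leq2$ this replacement increases $v_c$. Thus, in $D\leq4N+1$, extra rotations can neither lower the threshold (\ref{threshold}) nor raise the limit (\ref{main}). In $D=4N+1$, the condition $h(r_0)>1$ implies $r_0^2+a_2^2<2\mu$, so $2-\tilde\alpha>a_2^2/\mu$ and
\begin{equation}
\eta<\frac12+\frac{\sqrt\mu}{|a_2|}\,.
\end{equation}
Any fixed second rotation thus removes the divergence. This accounts for the advantage of a single rotation observed in Ref.~\cite{ESY}.

Finally, the sign conditions on $\epsilon^\infty_\pm$ do not by themselves ensure that one outflow escapes and the other is captured~\cite{CHLS}. We verify this for a singly rotating BH and a Keplerian flow at the optimal orientation $\xi=0$, treating the outflows as geodesics. An equatorial geodesic with $\mathcal E=-U_t$ and $\mathcal L=U_\phi$ obeys
\begin{equation}
r^2\dot r^2=(\mathcal E^2-1)(r^2+a^2)-\mathcal L^2+h\big[r^2+(\mathcal L-a\mathcal E)^2\big].
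\label{radial}
\end{equation}
Put $A=U^t-aU^\phi>0$ and $Y=rU^\phi/A$, which increases with the angular velocity. At a turning point the geodesic equation gives $g_{rr}\ddot r=A^2(Y^2-k^2)/r$.

The accelerated outflow starts at a turning point with $Y>k$ and so moves outward. For $\mathcal E\geq1$, the right-hand side of Eq.~(\ref{radial}) is convex in $\ln r$. It therefore keeps increasing, and the outflow reaches infinity. The condition $\mathcal E=\gamma(E+yS)\geq1$ always holds for $D\geq4N+1$, by Eq.~(\ref{hyper}). For $D\leq4N$ it holds at least when $\sigma_0\geq2/\alpha$, by Eq.~(\ref{E0}).

For $y>v_*$, the decelerated outflow has $\mathcal E=A(bY-z)<0$ and cannot leave the ergoregion. Its timelike character requires $Y^2-2bY+z<0$. Together these give $0<Y<z/b<\sqrt z<k$. Hence $\ddot r<0$ at every turning point, and this outflow falls to the horizon. The values (\ref{etamax}) are therefore approached by events in which one outflow escapes and the other is captured.

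\section{Discussion and conclusion}
\label{Sec:con}

How much rotational energy MR can deliver depends on the spin, the reconnection site, the magnetization and the field orientation. In this paper, we optimized over all four for singly rotating pure Lovelock BHs of any order and dimension. The outcome is governed by one number, the critical speed $v_c$ of Eq.~(\ref{vc}). It fixes the threshold (\ref{threshold}) and the sharp efficiency bound (\ref{main}), and for $D\leq4N$ it enters the maximal power (\ref{power}).

The trend reported in Ref.~\cite{ZESY} for $N=2$ is now established for all $N$ and at every fixed fraction of the maximal spin. It does not continue indefinitely. The dimension $D=4N+1$ is the only one in which Keplerian plasma has no magnetization threshold and no upper limit on its efficiency, and beyond it the efficiency falls. Among the dimensions with stable circular orbits, the most favorable is $D=4N$, where $\eta_{\max}=1/2+\sqrt N$ and $\sigma_c=1/(4N-1)$.

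These statements are exact within the Comisso--Asenjo model on the metric (\ref{metric}), which solves the vacuum equations exactly only for $N=1$. The proofs use only upper bounds on the pressure term. They therefore remain valid for any $0\leq p/w\leq1/4$, including the value $1/D$ of an ultrarelativistic gas in $D$ dimensions. Equation~(\ref{power}) inherits the order-of-magnitude inflow area of Ref.~\cite{ZESY}. We have not repeated the comparison with the Blandford--Znajek power, whose usual coefficients are calibrated on the Kerr geometry.

For $D\geq4N+1$, the results describe the Keplerian model and need not be realized by a long-lived disk. Circular orbits are unstable there~\cite{DS}. For $D>4N+1$ the supremum also requires very large spin, where Myers--Perry BHs are themselves unstable~\cite{EM}. The restriction to Keplerian flow is essential in this range. For infall with $E=1$ and $L=0$, the argument leading to Eq.~(\ref{local}) gives $\sup\eta=(1+\sqrt{1+a^2/r_H^2})/2$, which grows without bound with the spin, as for particle decay~\cite{NM}. Flows that move in several rotation planes at once, and flows driven below $E_0$ by magnetic stresses, lie outside our bounds and remain to be studied.

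\end{document}
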